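\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\BB}{\mathbf{B}^2}
\newcommand{\HH}{\mathbf{H}^2}
\newcommand{\D}{\mathbb{D}^k}
\newcommand{\U}{\mathbb{U}^k}
\newcommand{\M}{\mathcal{M}^k}
\newcommand{\En}{\mathcal{E}_k}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{Weak functional It\^o calculus for weak Dirichlet processes}
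\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le\~ao, Ohashi and Simas differentiate a process in the Brownian filtration by approximating it on a skeleton of hitting times, and they obtain weak convergence of the discrete derivatives for strong Dirichlet processes. We construct a family of explicit linear approximations whose derivatives all converge if, and only if, the process is weak Dirichlet in mean. No energy bound is assumed, and for Dirichlet processes in mean the convergence is strong. For the latter class we also replace the stability hypothesis of the theory by an inequality with optimal constant: asymptotically, the squared error of the derivative is at most twice the approximation error times the norm of the discrete generator. Some selection rule is unavoidable, because every Wiener functional has stable approximations with any prescribed derivative. We compute the least value of the above product for each derivative, and we show that no continuous linear scheme covers the weak Dirichlet processes defined by convergence in probability.
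\end{abstract}

\section{Introduction}
Let $B$ be a $d$-dimensional Brownian motion with filtration $\FF$, and let $X$ be a continuous square-integrable $\FF$-adapted process, a \emph{Wiener functional} for short. This article asks for which $X$ the sensitivity of $X$ with respect to $B$ can be recovered from a discretization of the noise, and which discretizations recover it.

When $X$ is a smooth functional of the path, the sensitivity is the vertical derivative of Dupire \cite{dupire} and Cont and Fourni\'e \cite{cont}. Le\~ao and Ohashi \cite{LO} and Le\~ao, Ohashi and Simas \cite{LOS} removed the need for a functional representation. They observe each coordinate of $B$ whenever it has moved by $\eps_k$, which produces a random walk $A^k$, and they approximate $X$ by step processes $X^k$ driven by $A^k$. The sequence $\Y=(X^k)$ is called an \emph{imbedded discrete structure}. It carries a discrete derivative $\D X^k$, made of the ratios $\Delta X^k/\Delta A^{k,j}$, and a discrete generator $\U X^k$.

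The two main convergence results of \cite{LOS} concern a decomposition
\begin{equation}\label{dec}
X=X(0)+\sum_{j=1}^d\int_0^\cdot H_j\,dB^j+N .
\end{equation}
Theorem 4.1 there states that $\D X^k\to H$ weakly in $L^2$ if $\Y$ is \emph{stable}, which means that the martingale parts of $X^k$ converge weakly to the martingale in (\ref{dec}). Theorem 4.2 there provides a stable structure, the canonical one, when $X$ is a strong Dirichlet process in the sense of Bertoin \cite{bertoin}.

\subsection{Setup and main contributions}
We strengthen both results, in every dimension and for every sequence $\eps_k\to0$.

Our first contribution concerns the class of processes. With $T^k_n$ the jump times of $A^k$ and $\FF^k$ its filtration, we introduce the \emph{averaged structure}
\begin{equation}\label{avg}
X^k(t)=\E\bigg[\frac1{h_k}\int_{T^k_n}^{T^k_n+h_k}X(s)\,ds\,\bigg|\,\F^k_{T^k_n}\bigg],\qquad T^k_n\le t<T^k_{n+1},
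\end{equation}
where $h_k\to0$ and $\eps_k=O(h_k)$. One may take $h_k=\eps_k$. Theorem \ref{main} shows that these structures are all stable if, and only if, $X$ is a \emph{weak Dirichlet process in mean}: in (\ref{dec}), the expected regularized covariation of $N$ with each square-integrable martingale tends to zero. The process $N$ may have infinite energy. If $N$ has zero energy in mean, which is strictly weaker than Bertoin's condition, the derivative, the martingale part and the drift all converge in norm. On Bertoin's class the same is true of the canonical structure (Corollary \ref{canon}).

Our second contribution concerns the stability hypothesis, which assumes much of what one wants to know. Define the \emph{defect} of a structure by
\begin{equation}\label{defect}
\kappa(\Y)=\limsup_{k\to\infty}\|X^k-X\|\,\|\U X^k\|,
\end{equation}
with norms in $L^2(\Pp\times Leb)$. This quantity does not involve $H$. If $N$ has zero energy in mean, Theorem \ref{error} gives
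\begin{equation}\label{introerr}
\limsup_{k\to\infty}\|\D X^k-H\|^2\le 2\kappa(\Y)
\end{equation}
for every structure which converges to $X$ in norm. Neither stability nor finite energy of $\Y$ is assumed.

Stability alone does not single out a derivative. Theorem \ref{variational} shows that \emph{every} Wiener functional has a stable structure with \emph{any} prescribed derivative $K$. It also computes the least defect $\kappa_X(K)$ with which $K$ can be obtained as a strong limit. For a weak Dirichlet process in mean the formula becomes
\begin{equation}\label{pyth}
\kappa_X(K)=\kappa_X(H)+\tfrac12\|K-H\|^2 .
\end{equation}
Thus $H$ is the unique derivative of least defect whenever the defect is finite, and equality in (\ref{introerr}) occurs for every $K$.

Finally, Theorem \ref{sharp} rules out three further extensions. The window in (\ref{avg}) cannot be shorter than order $\eps_k$. The canonical structure fails for some processes of zero energy in mean. Most importantly, convergence in mean cannot be replaced by convergence in probability in the definition of the class: no sequence of continuous linear maps recovers $H$ for all Wiener functionals (\ref{dec}) in which $N$ has Lipschitz paths.

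\subsection{Related results}
The closest extension of \cite{LOS} is \cite{LOS1}, which treats, for $d=1$, drifts given by certain Young integrals of finite $q$-variation with $q\ge2$. For approximations of a martingale by martingales, strong convergence of the integrands is known in several settings; see Bender and Parczewski \cite{bender} and Papapantoleon, Possama\"i and Saplaouras \cite{PPS}. Convergence of decompositions under uniform control of the drifts is studied by Barlow and Protter \cite{barlow}, M\'emin \cite{memin} and Coquet and S\l omi\'nski \cite{CS}. The last two results are the basis of the stability criteria in \cite[Lemma 4.1]{LOS}. Inequality (\ref{introerr}) instead lets the accuracy of the approximation compensate for the growth of the drifts.

Weak Dirichlet processes were introduced by Errami and Russo \cite{ER} and Gozzi and Russo \cite{GR}, within the calculus via regularization \cite{RV}. Orthogonality in mean, and the identification of the martingale part as a weak limit, go back to Graversen and Rao \cite{rao}. They were developed by Coquet, Jakubowski, M\'emin and S\l omi\'nski \cite{CJMS}, who also prove an analogue of (\ref{pyth}) for the quadratic variation of the remainder.

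We borrow three further ideas. Conditional forward averages are the device behind Meyer's approximate Laplacians \cite{DM}. The times $R_i$ of Section \ref{skeleton} are the refresh times of high-frequency econometrics \cite{BHLS}. Lemma \ref{track} is a version, with a martingale term added, of the solution of the linear-quadratic tracking problem by Kohlmann and Tang \cite{KT} and Bank, Soner and Vo\ss{} \cite{BSV}; rates for that problem are studied by Nutz and Voss \cite{NV}.

Section \ref{skeleton} compares the filtration of the skeleton with the Brownian one. Section \ref{operators} derives convergence criteria for the discrete operators. Section \ref{results} contains the main theorems. Some auxiliary proofs and the counterexamples are in the Appendix.

\subsection{Notation}
The filtration $\FF=(\F_t)_{t\ge0}$ is the augmented filtration of $B$, and $0<T<\infty$ is fixed. A process on $[0,T]$ is extended by its value at $0$ to the left and by its value at $T$ to the right. Integrands are extended by zero. We write $\|\cdot\|_2$ for the norm of $L^2(\Pp)$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\Omega\times[0,T])$. The progressive elements of the latter space, real or $\mathbb R^d$-valued, form $L^2_a$. We put $K\cdot B=\sum_j\int_0^\cdot K_jdB^j$ and $\HH=\{K\cdot B:K\in L^2_a\}$. An \emph{It\^o process} is a process $y+K\cdot B+\int_0^\cdot u\,ds$ with $K,u\in L^2_a$.

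The space $\BB$ consists of the adapted c\`adl\`ag processes with $\|X\|_{\BB}=\|\sup_{t\le T}|X(t)|\|_2<\infty$. Its continuous elements are the Wiener functionals. By the description of the dual of $\BB$ (see \cite{DM} or \cite[Section 1.3]{LOS}), each continuous linear functional satisfies $|\phi(Z)|\le\E[v\sup_{t\le T}|Z(t)|]$ for some $v\in L^2(\Pp)$. Hence a bounded sequence in $\BB$ which tends to zero uniformly in probability tends to zero weakly.

The letter $C$ denotes constants independent of $k$. We often use the following \emph{diagonal principle}. If $e_{m,k}\to0$ as $k\to\infty$ for each $m$, then $e_{m(k),k}\to0$ for some nondecreasing surjection $m(\cdot)$ of $\mathbb N$ onto itself.

\section{The discrete skeleton}\label{skeleton}
Fix positive numbers $\eps_k\to0$. Let $T^{k,j}_0=0$,
\[
T^{k,j}_n=\inf\{t>T^{k,j}_{n-1}:|B^j(t)-B^j(T^{k,j}_{n-1})|=\eps_k\},
\]
and $A^{k,j}=B^j(T^{k,j}_n)$ on $[T^{k,j}_n,T^{k,j}_{n+1})$. Let $\FF^k=(\F^k_t)$ be the augmented filtration of $A^k=(A^{k,1},\dots,A^{k,d})$. Two coordinates a.s.\ never jump together. We list all jump times as $T^k_1<T^k_2<\cdots$ and set $T^k_0=0$. The number of jumps of $A^{k,j}$ in $[0,t]$ is $\nu^{k,j}(t)$, and $\nu^k=\sum_j\nu^{k,j}$ is also viewed as a measure. When $k$ is fixed, we omit it from $\eps_k$, $A^k$, $\nu^k$ and the jump times.

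The steps of each coordinate have i.i.d.\ durations distributed as $\eps_k^2\tau$, where $\tau$ is the exit time of Brownian motion from $(-1,1)$, and independent symmetric signs. Let $\rho$ be the hazard rate of $\tau$. The upward jumps and the downward jumps of $A^{k,j}$ each have $\FF^k$-intensity
\begin{equation}\label{intensity}
\frac{r^{k,j}(t)}{2\eps_k^2},\qquad r^{k,j}(t)=\rho\big(\eps_k^{-2}(t-T^{k,j}_n)\big)\quad\text{on }(T^{k,j}_n,T^{k,j}_{n+1}];
\end{equation}
see \cite[Lemma 2.1]{LOS} and its proof. In particular $A^{k,j}$ is an $\FF^k$-martingale. The classical series
\[
\Pp(\tau>t)=\frac4\pi\sum_{n\ge0}\frac{(-1)^n}{2n+1}e^{-(2n+1)^2\pi^2t/8}
\]
shows that $\rho$ is analytic on $(0,\infty)$ and tends to $\pi^2/8$. The density of $\tau$ is at most twice the bounded density of the hitting time of $1$. Thus $\rho$ is bounded and a.e.\ positive.

Since $|A^{k,j}-B^j|\le\eps_k$, approximation by bounded continuous cylindrical functions gives
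\begin{equation}\label{filt}
\E[\xi|\F^k_t]\to\xi\quad\text{in }L^2(\Pp),\qquad \xi\in L^2(\F_t).
\end{equation}
For an $\FF$-stopping time $S$, let $S^j$ be the first jump of $A^{k,j}$ strictly after $S$, and let $S^+=\max_jS^j$.

\begin{lemma}\label{count}
On $\{S<\infty\}$,
\[
\E[S^j-S|\F_S]\le\eps_k^2,\qquad \E\big[\nu^k([S,S^+])\big|\F_S\big]\le 1+d(d+1).
\]
Moreover, $T-\eps_k^2\le\eps_k^2\,\E\nu^{k,j}(T)\le T$.
\end{lemma}
\begin{proof}
The first bound is the usual one for the mean exit time from an interval of length $2\eps$. It implies $\E[S^+-S|\F_S]\le d\eps^2$. It\^o's formula between jumps gives
\[
(B^j-A^j)^2(t)+\eps^2\nu^j(t)-t=2\int_0^t(B^j-A^j)\,dB^j ,
\]
and $|B^j-A^j|\le\eps$. Optional stopping between $S$ and $S^+$ yields $\E[\nu^j(S^+)-\nu^j(S)|\F_S]\le d+1$. Taking expectations at $T$ proves the last claim.
\end{proof}

Let $\gamma_k$ be the largest duration of a step, of any coordinate, which starts in $[0,T]$. Bounding the maximum by the sum, we get
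\begin{equation}\label{mesh}
\E\gamma_k^p\le d(T+\eps_k^2)\,\eps_k^{2p-2}\,\E\tau^p,\qquad p\ge1.
\end{equation}

An $\FF^k$-martingale need not be an $\FF$-martingale, because $\FF$ knows the position of $B$ inside the current steps. The next estimate measures this discrepancy. For $\xi\in L^2(\F^k_\infty)$ put
\[
m(t)=\E[\xi|\F^k_t],\qquad Z_\xi(t)=\E[\xi|\F_t]-m(t).
\]
Define $\FF^k$-stopping times $R_i\uparrow\infty$ by $R_0=0$ and $R_{i+1}=R_i^+$, and let
\[
O_i(m)=\sup_{R_{i-1}\le t\le R_{i+1}}|m(t)-m(R_{i-1})|,\qquad i\ge1.
\]

\begin{proposition}\label{key}
We have
\begin{equation}\label{local}
|Z_\xi(t)|\le O_i(m)+\E[O_i(m)|\F_t],\qquad R_{i-1}\le t\le R_i,
\end{equation}
and, with a constant depending only on $d$,
\begin{equation}\label{keyineq}
\eps_k^{-2}\,\E\int_0^\infty Z_\xi(t)^2dt+\E\sum_{n\ge1}Z_\xi(T^k_n)^2\le C\|\xi\|_2^2 .
\end{equation}
\end{proposition}
\begin{proof}
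\textbf{Step 1.} Let $e^j_n$ be the path $t\mapsto B^j((T^j_{n-1}+t)\wedge T^j_n)-B^j(T^j_{n-1})$, and let $\zeta^j_n$ be the pair formed by its duration and its final sign. The $e^j_n$ are i.i.d., and the $\zeta^j_n$ generate $\F^k_\infty$. Given $\F^k_\infty$, the paths $e^j_n$ are therefore independent, and the conditional law of $e^j_n$ depends only on $\zeta^j_n$.

The time $R_i$ and the set $J=\{(j,n):T^j_{n-1}\le R_i\}$ are $\F^k_{R_i}$-measurable. The stopped path $B(\cdot\wedge R_i)$ is a measurable function of $R_i$, $J$ and $(e^j_n)_{(j,n)\in J}$. Hence, for bounded $\F_{R_i}$-measurable $\eta$, the variable $\E[\eta|\F^k_\infty]$ is a function of $R_i$, $J$ and $(\zeta^j_n)_{(j,n)\in J}$. All steps indexed by $J$ end by time $R_{i+1}$, so this variable is $\F^k_{R_{i+1}}$-measurable. It follows that $\E[\xi\eta]=\E[m(R_{i+1})\eta]$. Consequently, for $R_{i-1}\le t\le R_i$,
\[
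Z_\xi(t)=\E[m(R_{i+1})-m(R_{i-1})|\F_t]-\big(m(t)-m(R_{i-1})\big),
\]
which proves (\ref{local}).

\textbf{Step 2.} Let $Z^*_i=\sup_{[R_{i-1},R_i]}|Z_\xi|$. By (\ref{local}), Doob's inequality in both filtrations and orthogonality of increments,
\[
\sum_i\E(Z_i^*)^2\le 9\sum_i\E O_i(m)^2\le 72\|\xi\|_2^2 .
\]
Let $\Lambda$ be the measure $\eps^{-2}dt+d\nu$. For $y>0$, let $S$ be the infimum of the set $G=\{t\in[R_{i-1},R_i]:Z_\xi(t)^2>y\}$. It is an $\FF$-stopping time, finite exactly when $(Z^*_i)^2>y$. In that case $G\subset[S,S^+]$, because $R_i=R_{i-1}^+\le S^+$. Lemma \ref{count} gives $\E\Lambda(G)\le C\,\Pp((Z^*_i)^2>y)$. Integrating in $y$ and summing over $i$ yields (\ref{keyineq}).
\end{proof}

\section{Differential operators on the skeleton}\label{operators}
Let $\mathcal S^k$ be the space of $\FF^k$-adapted processes $Y$ on $[0,T]$ which are constant on each $[T^k_n,T^k_{n+1})$ and satisfy
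\[
\En(Y):=\E\sum_{0<t\le T}|\Delta Y(t)|^2<\infty .
\]
The \emph{discrete derivative} $\D Y$ has $j$-th coordinate
\[
\mathbb D^{k,j}Y(t)=\sum_{n\ge1}\frac{\Delta Y(T^{k,j}_n)}{\Delta A^{k,j}(T^{k,j}_n)}\one_{\{T^{k,j}_n\le t<T^{k,j}_{n+1}\}},
\]
as in the proof of \cite[Theorem 4.1]{LOS}. There are $\FF^k$-predictable processes $W^{j,\pm}$ such that $\Delta Y=W^{j,\pm}$ whenever $\Delta A^{k,j}=\pm\eps_k$. By (\ref{intensity}),
\[
Y=Y(0)+\M Y+\int_0^\cdot\U Y\,ds,\qquad \U Y=\frac1{2\eps_k^2}\sum_{j,\pm}r^{k,j}W^{j,\pm},
\]
where $\M Y$ is an $\FF^k$-martingale with the same jumps as $Y$. The process $\U Y$ is the \emph{discrete generator}. We have
\begin{equation}\label{basic}
\|\M Y(T)\|_2^2=\En(Y),\qquad \|\D Y\|^2\le\En(Y),\qquad \eps_k^2\|\U Y\|^2\le C\En(Y).
\end{equation}
The second relation holds because each step has conditional mean duration $\eps_k^2$. The third follows from the boundedness of $\rho$ and the formula $\En(Y)=(2\eps_k^2)^{-1}\sum_{j,\pm}\E\int_0^Tr^{k,j}|W^{j,\pm}|^2dt$.

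\begin{definition}
An \textbf{imbedded discrete structure} for a Wiener functional $X$ is a sequence $\Y=(X^k)$, with $X^k\in\mathcal S^k$, which converges to $X$ weakly in $\BB$. It has \textbf{finite energy} if $\sup_k\En(X^k)<\infty$. It is \textbf{stable with derivative} $K\in L^2_a$ if $\M X^k\to K\cdot B$ weakly in $\BB$.

We call $\Y$ \textbf{uniform} if $\|X^k-X\|_{\BB}\to0$. We call it \textbf{strongly stable with derivative} $K$ if it is uniform and $\M X^k(T)\to (K\cdot B)(T)$ in $L^2(\Pp)$.
\end{definition}

The first three notions are those of \cite{LOS}, where $X$ is called weakly differentiable if it has a structure of finite energy for which $\D X^k$ converges weakly. By (\ref{basic}), a stable structure has finite energy.

\begin{lemma}\label{test}
For each $K\in L^2_a$ there are $\FF^k$-martingales $L^k\in\mathcal S^k$, null at zero, such that $L^k\to K\cdot B$ in $\BB$ and $\D L^k\to K$ in $L^2_a$.
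\end{lemma}
\begin{proof}
By linearity and the diagonal principle, we may assume that the only nonzero coordinate of $K$ is $K_j=\xi\one_{(a,b]}$, with $\xi$ bounded and $\F_a$-measurable. Put $\xi_k=\E[\xi|\F^k_a]$ and $L^k=\xi_k(A^{k,j}(\cdot\wedge b)-A^{k,j}(\cdot\wedge a))$. The only nonzero coordinate of $\D L^k$ is $\xi_k\one_{[a^j,b^j)}$, where $a^j$ and $b^j$ are the first jumps of $A^{k,j}$ after $a$ and $b$. Now apply (\ref{filt}) and Lemma \ref{count}.
\end{proof}

\begin{proposition}\label{criteria}
Let $\Y$ be a uniform structure for $X$, let $M=H\cdot B\in\HH$, and put $\xi_k=\M X^k(T)$.
\begin{enumerate}
\item[(a)] We have $\limsup_k\|\D X^k-H\|\le\limsup_k\|\xi_k-M(T)\|_2$. If the right-hand side vanishes, then $\M X^k\to M$ in $\BB$ and $\eps_k\|\U X^k\|\to0$.
\item[(b)] If $\xi_k\to M(T)$ weakly in $L^2(\Pp)$, then $\D X^k\to H$ weakly in $L^2_a$, and $\Y$ is stable with derivative $H$.
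\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take $L^k$ from Lemma \ref{test} with $K=H$. Apply (\ref{basic}) and Doob's inequality to $X^k-L^k$, noting that $\M L^k=L^k$ and $\U L^k=0$.

(b) The energies $\En(X^k)=\|\xi_k\|_2^2$ are bounded. By (\ref{basic}), the bilinear form
\[
q_k(Y,Y')=\E[\M Y(T)\,\M Y'(T)]-\langle\D Y,\D Y'\rangle
\]
is positive semidefinite. For $K$ and $L^k$ as in Lemma \ref{test}, $q_k(L^k,L^k)\to0$. The Cauchy--Schwarz inequality gives $q_k(X^k,L^k)\to0$, and hence $\langle\D X^k,K\rangle\to\langle H,K\rangle$.

It remains to prove stability. The map $\xi\mapsto\E[\xi|\F_\cdot]$ is bounded and linear from $L^2(\Pp)$ to $\BB$, so $\M X^k+Z_{\xi_k}\to M$ weakly in $\BB$. As $Z_{\xi_k}$ is bounded in $\BB$, it suffices to show that it tends to zero uniformly in probability. By (\ref{local}) and Doob's weak inequality, this follows from
\begin{equation}\label{osc}
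\E\sup_iO_i(\M X^k)\to0 .
\end{equation}
Fix $\eta>0$ and write $\M X^k=m'+m''$, where $m'$ is the compensated sum of the jumps of $X^k$ of absolute value at most $\eta$. Davis' inequality gives
\[
\E\sup_t|m''(t)|\le C\,\En(X^k)^{1/2}\,\Pp\big(\sup_t|\Delta X^k(t)|>\eta\big)^{1/2}\to0,
\]
because $X$ is continuous and $\Y$ is uniform. Let $s_i$ be the sum of $|\Delta m'(T_n)|^2$ over $T_n\in(R_{i-1},R_i]$. Expanding the square, we find
\[
\sum_is_i^2\le2\eta^2\sum_n|\Delta m'(T_n)|^2\,\nu([T_n,T_n^+]).
\]
The Burkholder--Davis--Gundy inequality and Lemma \ref{count} yield $\sum_i\E O_i(m')^4\le C\eta^2\En(X^k)$. The upper limit in (\ref{osc}) is therefore at most $C\eta^{1/2}$, and $\eta$ is arbitrary.
\end{proof}

For a Wiener functional $X$, the \emph{canonical structure} of \cite{LO,LOS} is
\[
\delta^kX(t)=\E\big[X(T^k_n)\big|\F^k_{T^k_n}\big],\qquad T^k_n\le t<T^k_{n+1}.
\]
We also put $Q_k(X)=\E\sum_{n\ge1}|X(T^k_n)-X(T^k_{n-1})|^2$.

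\begin{lemma}\label{delta}
Let $X$ be a Wiener functional and let $u\in L^2_a$. Then
\begin{enumerate}
\item[(a)] $\|\delta^kX\|_{\BB}\le2\|X\|_{\BB}$ and $\delta^kX\to X$ in $\BB$;
\item[(b)] $\En(\delta^kX)\le CQ_k(X)$, where $C$ depends only on $d$;
\item[(c)] $Q_k(\int_0^\cdot u\,ds)\le4\eps_k^2\|u\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (c) are proved in Section \ref{appdelta}. For (b), write $\E_n=\E[\,\cdot\,|\F^k_{T_n}]$ and $x_n=X(T_n)-X(T_{n-1})$. Then
\[
\E_nX(T_n)-\E_{n-1}X(T_{n-1})=\E_nx_n+\iota_n,\qquad \iota_n=(\E_n-\E_{n-1})X(T_{n-1}).
\]
Clearly $\sum_n\|\E_nx_n\|_2^2\le Q_k(X)$. The $\iota_n$ are martingale differences. For $\xi=\sum_{n\le p}\iota_n$ we obtain
\[
\|\xi\|_2^2=\sum_{n\le p}\E[\iota_nX(T_{n-1})]=\sum_{l<p}\E[x_l(\xi-\E_l\xi)]=\sum_{l<p}\E[x_lZ_\xi(T_l)]\le CQ_k(X)^{1/2}\|\xi\|_2
\]
by (\ref{keyineq}). Hence $\sum_n\|\iota_n\|_2^2\le CQ_k(X)$.
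\end{proof}

\begin{remark}
An inequality of type (b) appears as Proposition 4.3 in \cite{LOS}. The argument there uses conditional independence after one step of a single coordinate. For $d\ge2$, another coordinate may not have jumped during that step, which is why we give a separate proof.
\end{remark}

\begin{proposition}\label{transfer}
Let $Y_k=Y_k(0)+M_k+V_k$ be Wiener functionals with $M_k\in\HH$ and $Q_k(V_k)<\infty$. Assume that $Y_k\to X$ in $\BB$ and $Q_k(V_k)\to0$. Then $(\delta^kY_k)$ is a uniform structure for $X$. If $M_k(T)\to(H\cdot B)(T)$ weakly in $L^2(\Pp)$, it is stable with derivative $H$. If this convergence is strong, it is strongly stable.
\end{proposition}
\begin{proof}
By Lemma \ref{delta}, $\delta^kY_k\to X$ in $\BB$ and $\En(\delta^kV_k)\to0$. Up to time $T$, the values of $\delta^kM_k$ are those of the discrete martingale $\E[M_k(T)|\F^k_{T_n}]$. Thus $\delta^kM_k\in\mathcal S^k$, and $\xi_k=\M\delta^kM_k(T)$ satisfies $\|\xi_k\|_2\le\|M_k(T)\|_2$.

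Let $K$ and $L^k$ be as in Lemma \ref{test}. The sequence $L^k(T_n)$ is a martingale for the same discrete filtration, with increments $\Delta L^k(T_n)\one_{\{T_n\le T\}}$. Therefore
\[
\E[\xi_kL^k(T)]=\E\sum_{T_n\le T}\Delta\delta^kM_k(T_n)\,\Delta L^k(T_n)=\E[M_k(T)L^k(T)]\to\langle H,K\rangle .
\]
Every centered element of $L^2(\F_T)$ has the form $(K\cdot B)(T)$, so $\xi_k\to(H\cdot B)(T)$ weakly. Proposition \ref{criteria}(b) gives stability. If $M_k(T)$ converges strongly, the bound on $\|\xi_k\|_2$ shows that $\xi_k$ does too.
\end{proof}

A \emph{strong Dirichlet process} \cite{bertoin,LOS} has the form (\ref{dec}), with $H\in L^2_a$ and the following property of $N$. Over all partitions $0=S_0<S_1<\cdots\uparrow\infty$ by stopping times, the quantity $\E\sum_n|N(S_{n+1})-N(S_n)|^2$ is bounded, and it tends to zero with $\E\sup_n(S_{n+1}-S_n)\one_{\{S_n\le T\}}$. By (\ref{mesh}), this implies $Q_k(N)\to0$. Propositions \ref{transfer} and \ref{criteria}(a) then give the following.

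\begin{corollary}\label{canon}
The canonical structure of a strong Dirichlet process is strongly stable. In particular, $\D\delta^kX\to H$ in the norm of $L^2_a$ and $\int_0^\cdot\U\delta^kX\,ds\to N$ in the norm of $\BB$.
\end{corollary}

\section{Differential structure of weak Dirichlet processes}\label{results}
For Wiener functionals $X,Y$ and $h>0$, consider the expected regularized covariation
\[
\Gamma_h(X,Y)=\frac1h\,\E\int_{-h}^T\big(X(t+h)-X(t)\big)\big(Y(t+h)-Y(t)\big)\,dt .
\]
The interval $[-h,0]$ does not affect limits as $h\to0$. It is included so that $\Gamma_h(H\cdot B,K\cdot B)=\langle H,K\rangle$ for every $h$.

\begin{definition}
A Wiener functional $X$ is a \textbf{weak Dirichlet process in mean} if $X=X(0)+H\cdot B+N$, where $H\in L^2_a$ and
\begin{equation}\label{orth}
\lim_{h\to0}\Gamma_h(N,L)=0\qquad\text{for every }L\in\HH .
\end{equation}
It is a \textbf{Dirichlet process in mean} if $\Gamma_h(N,N)\to0$. A Wiener functional $X$ has \textbf{bounded mean energy} if $\sup_{h\le1}\Gamma_h(X,X)<\infty$.
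\end{definition}

By the Cauchy--Schwarz inequality, $\Gamma_h(N,N)\to0$ implies (\ref{orth}). Condition (\ref{orth}) says that $\Gamma_h(X,K\cdot B)\to\langle H,K\rangle$ for all $K$, so $H$ and $N$ are determined by $X$. For such processes, $H$ and $N$ always refer to this decomposition.

\begin{example}
(i) A strong Dirichlet process is a Dirichlet process in mean. Indeed, $\Gamma_h(N,N)$ is the average over $s\in(0,h)$ of the expected quadratic sums of $N$ along the partitions $0,s,s+h,s+2h,\dots$.

(ii) Suppose that (\ref{dec}) is a weak Dirichlet decomposition in the sense of \cite{ER,GR}, so that the regularized covariations of $N$ with continuous local martingales vanish in probability. If $H\in L^2_a$ and $X$ has bounded mean energy, then (\ref{orth}) holds. Indeed, the regularized quadratic variations of $L\in\HH$ converge in $L^1$, and those of $N$ are bounded in $L^1$. By Cauchy--Schwarz, the regularized covariations are uniformly integrable.

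(iii) Let $X(t)=f(t,B(t))$, where $f$ is continuous and $\nabla_xf$ is bounded and continuous. The Clark--Ocone formula gives
\[
\Gamma_h(X,K\cdot B)=\E\int_0^TK(s)\cdot\frac1h\int_s^{s+h}\nabla_xf\big(t\wedge T,B(t\wedge T)\big)\,dt\,ds .
\]
So $X$ is weak Dirichlet in mean with $H=\nabla_xf(\cdot,B)$, in agreement with \cite{GR}. Its mean energy can be unbounded, since no modulus of continuity in time is imposed.
\end{example}

\subsection{The averaged structure}
A \emph{window sequence} is a sequence of positive numbers $h_k\to0$ with $\sup_k\eps_k/h_k<\infty$. It defines processes $X^k$ through (\ref{avg}).

\begin{theorem}\label{main}
For every Wiener functional $X$ and every window sequence, (\ref{avg}) is a uniform structure for $X$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $X$ is a weak Dirichlet process in mean;
\item[(ii)] for every window sequence, the averaged structure is stable;
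\item[(iii)] for every window sequence, $\D X^k$ converges weakly in $L^2_a$.
\end{enumerate}
In this case, for every window sequence,
\begin{equation}\label{limits}
\D X^k\to H\ \text{ weakly in }L^2_a,\qquad \int_0^\cdot\U X^k\,ds\to N\ \text{ weakly in }\BB .
\end{equation}
Moreover, the averaged structures are all strongly stable, so that both limits hold in norm, if and only if (\ref{orth}) holds uniformly over $\|L(T)\|_2\le1$. This is the case for every Dirichlet process in mean.
\end{theorem}

The proof rests on an exact description of the conditional forward average. Put $w(h)=\sup_{|t-s|\le h}|X(t)-X(s)|$. By dominated convergence, $\|w(h)\|_2\to0$ as $h\to0$.

\begin{lemma}\label{forward}
For each $h>0$ there is an It\^o process $X^{[h]}=X^{[h]}(0)+H^{[h]}\cdot B+\int_0^\cdot u^{[h]}ds$ such that $X^{[h]}(S)=\E[h^{-1}\int_S^{S+h}X\,ds\,|\F_S]$ for all stopping times $S\le T$. It satisfies
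\begin{equation}\label{fwbounds}
\|X^{[h]}-X\|_{\BB}\le2\|w(h)\|_2,\qquad \|u^{[h]}\|\le T^{1/2}h^{-1}\|w(h)\|_2 .
\end{equation}
For $L=K\cdot B\in\HH$,
\begin{equation}\label{gamma}
\langle H^{[h]},K\rangle=\E[X(T)L(T)]-\frac1h\langle X(\cdot+h)-X,L\rangle=\Gamma_h(X,L).
\end{equation}
\end{lemma}
\begin{proof}
The process $\bar X(t)=h^{-1}\int_t^{t+h}X\,ds$ has derivative $(X(t+h)-X(t))/h$, and $\bar X(T)=X(T)$. Let $u^{[h]}$ be the optional projection of this derivative, and set
\[
X^{[h]}(t)=\E\Big[X(T)-\int_0^Tu^{[h]}ds\,\Big|\F_t\Big]+\int_0^tu^{[h]}ds .
\]
Then $X^{[h]}(S)=\E[X(T)-\int_S^T\bar X'ds\,|\F_S]=\E[\bar X(S)|\F_S]$. Doob's and Jensen's inequalities give (\ref{fwbounds}). We have $\langle H^{[h]},K\rangle=\E[(X(T)-\int_0^Tu^{[h]}ds)L(T)]$, which gives the first equality in (\ref{gamma}). For the second, the martingale property of $L$ yields
\[
h\Gamma_h(X,L)=\int_{-h}^T\E\big[X(t+h)(L(t+h)-L(t))\big]dt=h\E[X(T)L(T)]+\langle X,L\rangle-\langle X(\cdot+h),L\rangle .\qedhere
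\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The averaged structure is $X^k=\delta^kX^{[h_k]}$. By (\ref{fwbounds}) and Lemma \ref{delta}(c), $X^{[h_k]}\to X$ in $\BB$ and
\[
Q_k\Big(\int_0^\cdot u^{[h_k]}ds\Big)\le4T\,\frac{\eps_k^2}{h_k^2}\,\|w(h_k)\|_2^2\to0 .
\]
Thus Proposition \ref{transfer} applies with $M_k=H^{[h_k]}\cdot B$, and the structure is uniform.

By (\ref{gamma}), statement (i) means that $H^{[h]}$ has a weak limit $H$ as $h\to0$. Uniformity in (\ref{orth}) means that this limit is strong. Proposition \ref{transfer} therefore shows that (i) implies stability with derivative $H$, and that uniformity implies strong stability. Proposition \ref{criteria} gives (\ref{limits}), its version in norm, and the implication from (ii) to (iii).

Assume (iii), and let $g_m$ be any positive sequence tending to zero. For fixed $m$, apply Propositions \ref{transfer} and \ref{criteria}(a) to the constant sequence $Y_k=X^{[g_m]}$. They show that
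\[
e_{m,k}:=\|\D\delta^kX^{[g_m]}-H^{[g_m]}\|+\eps_k/g_m\to0\qquad(k\to\infty).
\]
Take $m(k)$ from the diagonal principle. Then $h_k=g_{m(k)}$ is a window sequence, and (iii) shows that $H^{[g_{m(k)}]}$ converges weakly. Since $m(\cdot)$ is surjective, so does $H^{[g_m]}$. Interlacing two sequences shows that the limit does not depend on $(g_m)$, which proves (i). If all averaged structures are strongly stable, the same argument gives strong convergence of $H^{[h]}$.

Finally, $|\Gamma_h(N,L)|\le\Gamma_h(N,N)^{1/2}\|L(T)\|_2$, which proves the last assertion.
\end{proof}

\subsection{Variational representation of the derivative}
We now consider all strongly stable structures of an arbitrary Wiener functional $X$. For $\lambda>0$ put
\[
X_\lambda(t)=\E\Big[\int_0^\infty\lambda e^{-\lambda s}X(t+s)\,ds\,\Big|\F_t\Big].
\]
The process $e^{-\lambda t}X_\lambda(t)+\int_0^t\lambda e^{-\lambda s}X(s)ds$ is a square-integrable martingale. Hence there is $H_\lambda\in L^2_a$ with
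\begin{equation}\label{resolvent}
dX_\lambda=\lambda(X_\lambda-X)\,dt+H_\lambda\,dB,\qquad X_\lambda(T)=X(T).
\end{equation}
By Doob's inequality, $X_\lambda\to X$ in $\BB$ as $\lambda\to\infty$. Set
\[
\Phi_\lambda(K)=\lambda\|X_\lambda-X\|^2+\|K-H_\lambda\|^2,
\]
and recall the defect (\ref{defect}), which takes values in $[0,\infty]$.

\begin{theorem}\label{variational}
Let $X$ be any Wiener functional and let $K\in L^2_a$ be $\mathbb R^d$-valued.
\begin{enumerate}
\item[(a)] There are strongly stable structures for $X$ with derivative $K$. Their defects have a minimum $\kappa_X(K)$, and
\[
2\kappa_X(K)=\liminf_{\lambda\to\infty}\Phi_\lambda(K).
\]
This number is finite if $X$ has bounded mean energy.
\item[(b)] If $X$ is a weak Dirichlet process in mean, then (\ref{pyth}) holds. If $X$ is a Dirichlet process in mean, then also $\kappa_X(H)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
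Part (a) shows that the space of weakly differentiable processes of \cite{LOS} contains all Wiener functionals, contrary to Remark 4.3 there. It is consistent with Theorem 4.1 of \cite{LOS}, in which stability refers to a decomposition (\ref{dec}) chosen in advance. When $N$ is only required to be continuous, every $H$ occurs in such a decomposition.
\end{remark}

We need two lemmas.

\begin{lemma}\label{track}
For every It\^o process $Y=Y(0)+K\cdot B+\int_0^\cdot u\,ds$,
\begin{multline}\label{trackid}
\lambda\|Y-X\|^2+\lambda^{-1}\|u\|^2+\|Y(T)-X(T)\|_2^2\\
=\Phi_\lambda(K)+\lambda^{-1}\|u+\lambda(Y-X_\lambda)\|^2+|Y(0)-X_\lambda(0)|^2 .
\end{multline}
\end{lemma}
\begin{proof}
Put $G=Y-X_\lambda$ and $e=X_\lambda-X$. By (\ref{resolvent}) and It\^o's formula,
\[
\|Y(T)-X(T)\|_2^2=G(0)^2+\|K-H_\lambda\|^2+2\langle G,u-\lambda e\rangle .
\]
Add $\lambda\|G+e\|^2+\lambda^{-1}\|u\|^2$ to both sides. The terms in $\langle G,e\rangle$ cancel, and (\ref{trackid}) results.
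\end{proof}

\begin{lemma}\label{lift}
Every It\^o process $Y=Y(0)+K\cdot B+\int_0^\cdot u\,ds$ has a strongly stable structure $(Y^k)$ with derivative $K$ such that $\U Y^k\to u$ in $L^2_a$.
\end{lemma}
\begin{proof}
The construction is given in Section \ref{applift}.
\end{proof}

We also use backward averages. For a Wiener functional $V$ with $V(0)=0$, put
\[
J_hV(t)=\frac1h\int_{t-h}^tV(s)\,ds,\qquad \theta_V(h)=\sup_{g\le h}\Gamma_g(V,V)^{1/2}.
\]
Then $J_hV\to V$ in $\BB$ as $h\to0$. Since $\|V-V(\cdot-g)\|^2\le g\Gamma_g(V,V)$,
\begin{equation}\label{back}
\|V-J_hV\|\le\theta_V(h)\,h^{1/2},\qquad \|(J_hV)'\|\le\theta_V(h)\,h^{-1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{variational}]
Write $L=K\cdot B$ and $\ell=\liminf_\lambda\Phi_\lambda(K)$.

\textbf{Step 1: existence and the upper bound.} Let $Y_\lambda$ solve
\[
Y_\lambda=X_\lambda(0)+L+\int_0^\cdot u_\lambda\,ds,\qquad u_\lambda=\lambda(X_\lambda-Y_\lambda).
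\]
Explicitly, $Y_\lambda=L-P_\lambda L+P_\lambda X_\lambda$, where $P_\lambda f(t)=e^{-\lambda t}f(0)+\int_0^t\lambda e^{-\lambda(t-s)}f(s)ds$. The operators $P_\lambda$ are contractions of $C[0,T]$ which converge strongly to the identity. Hence $Y_\lambda\to X$ in $\BB$. By (\ref{trackid}),
\[
2\|Y_\lambda-X\|\,\|u_\lambda\|\le\Phi_\lambda(K).
\]
Choose $\lambda_m\to\infty$ with $\Phi_{\lambda_m}(K)\to\ell$, and let $(Y^{m,k})_k$ be the structure for $Y_{\lambda_m}$ given by Lemma \ref{lift}. For each $m$, as $k\to\infty$, we have $Y^{m,k}\to Y_{\lambda_m}$ in $\BB$, $\M Y^{m,k}(T)\to L(T)$ in $L^2(\Pp)$, and
\[
\|Y^{m,k}-X\|\,\|\U Y^{m,k}\|\to\|Y_{\lambda_m}-X\|\,\|u_{\lambda_m}\| .
\]
The diagonal principle yields a strongly stable structure $X^k=Y^{m(k),k}$ for $X$, with derivative $K$ and defect at most $\ell/2$.

\textbf{Step 2: the lower bound.} Let $\Y$ be strongly stable with derivative $K$. Put $\xi_k=\M X^k(T)$ and $b_k=\|\U X^k\|$. Write $\xi_k=(K^k\cdot B)(T)$, so that $K^k\to K$ in $L^2_a$. The process
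\[
Y_k=X^k+Z_{\xi_k}=X^k(0)+K^k\cdot B+\int_0^\cdot\U X^k\,ds
\]
is an It\^o process with $Y_k(T)=X^k(T)$. By (\ref{keyineq}), $\|Y_k-X\|\le a_k:=\|X^k-X\|+C\eps_k$ for some $C>0$. Proposition \ref{criteria}(a) gives $\eps_kb_k\to0$, so $\limsup_ka_kb_k=\kappa(\Y)$. Apply (\ref{trackid}) with $\lambda_k=(1+b_k)/a_k$, which tends to infinity:
\[
\Phi_{\lambda_k}(K^k)\le\lambda_ka_k^2+\lambda_k^{-1}b_k^2+o(1)\le2a_kb_k+o(1).
\]
The function $\Phi_\lambda^{1/2}$ is $1$-Lipschitz on $L^2_a$. Hence $\ell\le2\kappa(\Y)$, and the formula in (a) is proved.

\textbf{Step 3: finiteness.} Let $V=X-X(0)-L$. Apply (\ref{trackid}) to $Y=X(0)+L+J_{1/\lambda}V$. By (\ref{back}),
\[
\Phi_\lambda(K)\le2\theta_V(1/\lambda)^2+o(1).
\]
The right-hand side is bounded if $X$ has bounded mean energy. It tends to zero if $X$ is Dirichlet in mean and $K=H$.

\textbf{Step 4: weak Dirichlet processes.} By (\ref{resolvent}) and (\ref{gamma}), for every $K$,
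\[
\langle H_\lambda,K\rangle=\E[X(T)L(T)]-\lambda\langle X_\lambda-X,L\rangle=\int_0^\infty\lambda^2he^{-\lambda h}\,\Gamma_h(X,L)\,dh .
\]
If $X$ is weak Dirichlet in mean, then $\Gamma_h(X,L)$ tends to $\langle H,K\rangle$ as $h\to0$, and by (\ref{gamma}) it is bounded in $h$. Thus $H_\lambda\to H$ weakly, and
\[
\Phi_\lambda(K)-\Phi_\lambda(H)=\|K-H\|^2+2\langle K-H,H-H_\lambda\rangle\to\|K-H\|^2 .
\]
Together with (a), this proves (\ref{pyth}).
\end{proof}

\subsection{An error bound without stability}
For Dirichlet processes, the defect controls the derivative of a structure which is not known to be stable, or even to have finite energy.

\begin{theorem}\label{error}
Let $X=X(0)+M+N$, with $M=H\cdot B$, be a Dirichlet process in mean. Every uniform structure $\Y$ for $X$ satisfies
\[
\limsup_{k\to\infty}\|\D X^k-H\|^2\le\limsup_{k\to\infty}\|\M X^k(T)-M(T)\|_2^2\le2\kappa(\Y).
\]
In particular, a uniform structure of zero defect is strongly stable with derivative $H$. For every $K\in L^2_a$ there is a uniform structure with $\D X^k\to K$ for which both inequalities are equalities.
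\end{theorem}
\begin{proof}
The first inequality is Proposition \ref{criteria}(a), and the last assertion follows from Theorem \ref{variational}. For the second inequality we may assume $\kappa(\Y)<\infty$. Put
\[
a=\|X^k-X\|,\quad b=\|\U X^k\|,\quad x=\|\M X^k(T)-M(T)\|_2,\quad h=\max\Big\{\frac a{1+b},\,\eps_k^2\Big\},
\]
and $\theta=\theta_N(h)$. These numbers depend on $k$. The product $ab$ is bounded, and $a,h,\theta\to0$.

\textbf{Step 1: projection of a regularization of $X$.} Let $Y=X(0)+M+J_hN$ and $v=(J_hN)'$. Let $\hat v$ be the $\FF^k$-optional projection of $v$. Then
\[
\E[Y(t)|\F^k_t]=X(0)+\E[M(T)+\xi\,|\F^k_t]+\int_0^t\hat v\,ds,\qquad \xi=\E\Big[\int_0^T(v-\hat v)\,ds\,\Big|\F^k_T\Big].
\]
By (\ref{keyineq}) and (\ref{back}),
\[
\|\xi\|_2^2=\E\int_0^T\xi(v-\hat v)\,ds=\langle v,Z_\xi\rangle\le C\eps_k\theta h^{-1/2}\|\xi\|_2 .
\]
Since $h\ge\eps_k^2$, we get $\|\xi\|_2\le C\theta\to0$.

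\textbf{Step 2: the energy identity.} The $\FF^k$-semimartingale $G(t)=\E[X^k(t)-Y(t)|\F^k_t]$ has drift density $\U X^k-\hat v$. Its martingale part $m$ satisfies $\|m(T)\|_2=x+o(1)$, by Step 1 and (\ref{filt}). Also $\|G(T)\|_2\to0$ and $\|G\|\le a+\theta h^{1/2}$. Integration by parts gives
\[
\|m(T)\|_2^2=\|G(T)\|_2^2-G(0)^2-2\langle G,\U X^k-\hat v\rangle\le o(1)+2\big(a+\theta h^{1/2}\big)\big(b+\theta h^{-1/2}\big).
\]
By the choice of $h$ and the last inequality in (\ref{basic}),
\[
ah^{-1/2}\le\sqrt{a(1+b)}\le C,\qquad bh^{1/2}\le\sqrt{ab}+\eps_kb\le C(1+x).
\]
As $\theta\to0$, we obtain $(x+o(1))^2\le2ab+o(1)(1+x)$. This shows first that $x$ is bounded, and then that $\limsup_kx^2\le2\kappa(\Y)$.
\end{proof}

\begin{corollary}
Let $\Y$ be a uniform structure for a Dirichlet process in mean, with $\|X^k-X\|=O(\eps_k)$. Then $\Y$ is strongly stable if and only if $\eps_k\|\U X^k\|\to0$, and in that case its derivative is $H$.
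\end{corollary}
\begin{proof}
Necessity is Proposition \ref{criteria}(a). Conversely, the condition gives $\kappa(\Y)=0$, and Theorem \ref{error} applies.
\end{proof}

\subsection{Sharpness of the hypotheses}
Theorem \ref{main} restricts the window, departs from the canonical structure, and defines orthogonality through expectations. Each of these features is needed.

\begin{theorem}\label{sharp}
Let $\eps_k\to0$ be arbitrary.
\begin{enumerate}
\item[(a)] If $0<h_k\to0$ and $\sup_k\eps_k/h_k=\infty$, there is a deterministic continuous $X$ for which (\ref{avg}) has infinite energy.
\item[(b)] There is a Wiener functional $N$ with $\Gamma_h(N,N)\to0$ and $\sup_k\En(\delta^kN)=\infty$.
\item[(c)] There is no sequence of bounded linear maps $D_k$ from the Wiener functionals into $L^2_a$ such that $D_k(H\cdot B+V)\to H$ weakly for every $H\in L^2_a$ and every Wiener functional $V$ with a.s.\ Lipschitz paths.
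\end{enumerate}
\end{theorem}
\begin{proof}
The three constructions are in Section \ref{appsharp}.
\end{proof}

By (b) and Corollary \ref{canon}, the Dirichlet processes in mean form a strictly larger class than the strong Dirichlet processes. The processes in (c) are semimartingales, hence weak Dirichlet processes in the sense of convergence in probability. So no structure for which $X\mapsto\D X^k$ is bounded and linear gives the right derivative on the whole of that class.

\section{Appendix}
\subsection{Proof of Lemma \ref{delta}, parts (a) and (c)}\label{appdelta}
(a) The bound follows from Doob's inequality for the martingale $\E[\sup_t|X(t)|\,|\F^k_{T_n}]$. Piecewise linear interpolation, delayed by one grid step, shows that a dense subspace of the Wiener functionals is spanned by the constants and the processes $\xi\varphi$, where $\xi\in L^2(\F_a)$ and $\varphi$ is deterministic, continuous and zero on $[0,a]$. It suffices to treat these processes.

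Put $\xi_k=\E[\xi|\F^k_a]$. By (\ref{filt}) and the bound, $\delta^k((\xi-\xi_k)\varphi)\to0$ in $\BB$. On $[T_n,T_{n+1})$ we have $\delta^k(\xi_k\varphi)=\xi_k\varphi(T_n)$. This converges to $\xi\varphi$ in $\BB$, by (\ref{filt}) and (\ref{mesh}).

(c) By monotone convergence, we may assume that $u$ is nonnegative and bounded. Put $v(s)=\int_{T_{n-1}}^su\,dt$ on $[T_{n-1},T_n]$. Lemma \ref{count} gives $\E[T_n-s|\F_s]\le\eps^2$ on $\{T_{n-1}\le s<T_n\}$. Hence
\[
\E\int_{T_{n-1}}^{T_n}v^2\,ds=\E\int_{T_{n-1}}^{T_n}(T_n-s)\,2u(s)v(s)\,ds\le\eps^2\,\E v(T_n)^2 .
\]
It follows that
\[
\E v(T_n)^2=2\E\int_{T_{n-1}}^{T_n}uv\,ds\le2\eps\Big(\E\int_{T_{n-1}}^{T_n}u^2ds\Big)^{1/2}\big(\E v(T_n)^2\big)^{1/2}.
\]
Thus $\E v(T_n)^2\le4\eps^2\E\int_{T_{n-1}}^{T_n}u^2ds$, and we sum over $n$. \qed

\subsection{Proof of Lemma \ref{lift}}\label{applift}
By Lemma \ref{test}, linearity and the diagonal principle, we may assume that $Y=\int_0^\cdot u\,ds$ with $u=\xi\one_{(a,b]}$, where $\xi$ is $\F_a$-measurable and $|\xi|\le1$. Put $u^k=\E[\xi|\F^k_a]\one_{(a,b]}$, so that $u^k\to u$ in $L^2_a$. With $r=r^{k,1}$, define
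\[
Y^k=\int_0^\cdot\frac{\eps_k^2\,u^k}{r\vee\eps_k}\,d\nu^{k,1}.
\]
By (\ref{intensity}),
\[
\U Y^k=\frac{r\,u^k}{r\vee\eps_k},\qquad \En(Y^k)=\eps_k^2\,\E\int_0^T\frac{r\,|u^k|^2}{(r\vee\eps_k)^2}\,dt\le T\eps_k .
\]
Summing over the steps of the first coordinate which start in $[0,T]$, and using Lemma \ref{count}, we get
\[
\|\U Y^k-u^k\|^2\le\E\int_0^T\one_{\{r<\eps_k\}}dt\le(T+\eps_k^2)\,\E\int_0^\tau\one_{\{\rho(s)<\eps_k\}}ds .
\]
This tends to zero because $\rho>0$ a.e. Thus $\U Y^k\to u$ in $L^2_a$ and $\M Y^k\to0$ in $\BB$. Consequently $Y^k\to Y$ in $\BB$. \qed

\subsection{Proof of Theorem \ref{sharp}}\label{appsharp}
A lower semicontinuous seminorm which is finite everywhere on a Banach space is bounded. In (a) and (b) we apply this to $X\mapsto\sup_k\En(X^k)^{1/2}$, which is lower semicontinuous by Fatou's lemma. It therefore suffices to show that the energies are unbounded on a ball.

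\medskip\noindent\textbf{Part (a).} We work in $C[0,T]$, with the real and imaginary parts of $X(t)=e^{i\omega t}$, where $\omega=\min\{h_k^{-1},\eps_k^{-3/2}\}$. For large $k$ and $t\le T/2$, the forward average equals $ce^{i\omega t}$ with $|c|\ge1/2$. By Lemma \ref{count} and (\ref{mesh}) with $p=5$, the event
\[
\{\nu^k(T)\le2dT\eps_k^{-2},\ \gamma_k\le\eps_k^{3/2}\}
\]
has probability at least $1/4$ for large $k$. On this event, $|\Delta X^k(T_n)|\ge\omega(T_n-T_{n-1})/4$ whenever $T_n\le T/2$. The absolute values of the jumps thus add up to at least $\omega T/16$. By Cauchy--Schwarz, $\En(X^k)\ge c'\omega^2\eps_k^2$, where $c'>0$ is independent of $k$. Finally, $\omega\eps_k=\min\{\eps_k/h_k,\eps_k^{-1/2}\}$ is unbounded.

\medskip\noindent\textbf{Part (b).} We work in the Banach space of Wiener functionals $N$ with $N(0)=0$ and $\Gamma_h(N,N)\to0$, normed by $\|N\|_{\BB}+\sup_{h\le1}\Gamma_h(N,N)^{1/2}$. Fix $k$. Let $g_n=0$ before $T^1_{n-1}$, and afterwards
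\[
g_n(t)=\eps^{-1}\max\big\{|B^1(s)-B^1(T^1_{n-1})|:T^1_{n-1}\le s\le t\wedge T^1_n\big\}.
\]
For $p\ge1$, define on $[0,T]$
\[
N_p(t)=\max_{n\text{ odd}}\ g_n(t)^p\,e^{-p(t-T^1_n)^+}.
\]
This process is adapted and continuous, takes values in $[0,1]$, and has variation at most $2(\nu^1(T)+1)$. As $p\to\infty$, it decreases to the indicator $\chi$ of $\{T^1_n:n\text{ odd}\}$.

Put $\psi_p(h)=\Gamma_h(N_p,N_p)^{1/2}$ for $0<h\le1$. If $w_p\le1$ denotes the modulus of continuity of $N_p$, then
\[
\psi_p(h)^2\le2\E\big[w_p(h)(\nu^1(T)+1)\big],\qquad \psi_p(h)^2\le4h^{-1}\big(\|N_p\|^2+\|N_p(T)\|_2^2\big).
\]
Hence the $\psi_p$ are uniformly bounded, each tends to zero as $h\to0$, and $\psi_p\to0$ uniformly on compact subsets of $(0,1]$. We can therefore choose $p_1<p_2<\cdots$, with $p_1$ as large as we wish, and $1=t_0>t_1>\cdots>0$, such that $\psi_{p_i}\le2^{-i}$ outside $(t_i,t_{i-1}]$. Then $\sum_i\psi_{p_i}$ is bounded. So the average $N$ of sufficiently many of the $N_{p_i}$ has norm at most $2$.

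We have $\chi\le N\le N_{p_1}$, and $\chi(T_n)$ is $\F^k_{T_n}$-measurable. Thus $\delta^kN(T_n)\to\chi(T_n)$ on $\{T_n\le T\}$ as $p_1\to\infty$. Fatou's lemma and Lemma \ref{count} give
\[
\liminf_{p_1\to\infty}\En(\delta^kN)\ge\tfrac12\E\nu^{k,1}(T)\ge\tfrac12(T\eps_k^{-2}-1),
\]
which is unbounded in $k$.

\medskip\noindent\textbf{Part (c).} Suppose that such maps exist, and put $\phi_k(X)=\E\int_0^T(D_kX)_1\,dt$. Let $L=B^1-B^1(\cdot\wedge T/2)$. The processes $J_hL$ have Lipschitz paths, vanish on $[0,T/2]$, and converge to $L$ in $\BB$. By assumption, $\phi_k(L-J_hL)\to T/2$ for each $h$.

We construct Wiener functionals $V_m$ with Lipschitz paths and indices $k_1<k_2<\cdots$ by induction. At stage $m$, let $c_m=\max\{1,\|\phi_{k_1}\|,\dots,\|\phi_{k_{m-1}}\|\}$. Choose first $h$ and then $k_m$ so that $|\phi_{k_m}(V_1+\dots+V_{m-1})|\le2^{-m}$ and the process $Y=L-J_hL$ satisfies
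\[
\|Y\|_{\BB}<4^{-m}/c_m,\qquad \phi_{k_m}(Y)>T/4 .
\]
For small $g$, these two inequalities also hold for $Y=J_gL-J_hL$, and we use this $Y$. Split $\Omega$ into $2^m$ events in $\F_{T/2}$ of equal probability. For at least one of them, say $E_m$, the process $V_m=2^m\one_{E_m}Y$ satisfies $\phi_{k_m}(V_m)>T/4$. Moreover, $\|V_m\|_{\BB}\le2^{-m}/c_m$.

The series $V=\sum_mV_m$ converges in $\BB$. By the Borel--Cantelli lemma, it a.s.\ has finitely many nonzero terms, so $V$ has Lipschitz paths. The assumption then requires $\phi_k(V)\to0$. However, $\phi_{k_m}(V)\ge T/4-2^{1-m}$ for every $m$, a contradiction. \qed

\end{document}
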